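\documentclass[11pt]{amsart}
\usepackage[left=2.2cm,tmargin=2.5cm,bmargin=2.5cm,right=2.2cm]{geometry}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{finitely presented residually free groups can have infinite profinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the direct product of three free groups of rank two contains infinitely many finitely presented subgroups which are pairwise non-isomorphic and have the same finite quotients. Thus the profinite completion of a finitely presented residually free group does not determine the group up to finite ambiguity, even among such groups. For finitely presented subgroups of direct products of free groups we prove that it does determine the commensurability class up to finite ambiguity, and that this ambiguity can be arbitrarily large.
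\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Result}

Let $F$ be a free group of finite rank, let $Q$ be a group, and let $D$ be a subgroup of $Q^n$. Any $n$ epimorphisms from $F$ to $Q$ define an epimorphism $F^n \to Q^n$, and hence a pre-image of $D$ in $F^n$. Changing the epimorphisms by automorphisms of $F$ does not change the isomorphism type of this pre-image. We will find a virtually abelian group $Q$ and a subgroup $D$ for which other changes produce infinitely many isomorphism types, while the profinite completion stays the same.

Recall that a subgroup of a direct product is \emph{subdirect} if it projects onto every factor, and \emph{full} if it meets every factor nontrivially. A group is of type $\mathscr F_m$ if it has a classifying space with finite $m$--skeleton, so type $\mathscr F_2$ means finitely presented.

\begin{thm} \label{Main}
Let $F$ be a nonabelian free group of finite rank, and let $n \geq 3$. Then there are full subdirect products $K_0, K_1, K_2, \ldots \leq F^n$ of type $\mathscr F_{n-1}$ such that for all $k \neq l$ we have
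\[ \widehat{K_k} \cong \widehat{K_l} \qquad \text{and} \qquad K_k \not\cong K_l. \]
\end{thm}

The groups are explicit. Let $\zeta = e^{2\pi i/5}$, and let $\varepsilon = (1+\sqrt 5)/2 = 1 + \zeta + \zeta^{-1}$. Suppose that $F$ has rank two, and let its two generators act on $\mathbb C$ by $z \mapsto \zeta z$ and $z \mapsto z+1$. If we write $z \mapsto \chi(x)z + \delta(x)$ for the action of $x \in F$, then for $n = 3$ we take
\[ K_k = \{ (x_1,x_2,x_3) \in F^3 : \chi(x_1) = \chi(x_2) = \chi(x_3), \ \ \delta(x_1) + \delta(x_2) + \varepsilon^k \delta(x_3) = 0 \}. \]

That the finite quotients do not depend on $k$ comes from the following lemma, see \cite[Proposition 2.5.4]{RZ}.

\begin{lem}[W. Gasch\"utz] \label{Gaschutz}
Let $\varphi \colon G \to H$ be an epimorphism of profinite groups, where $G$ is topologically generated by $r$ elements. Then every topologically generating $r$--tuple of $H$ is the image of a topologically generating $r$--tuple of $G$.
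\end{lem}

The failure of this lemma for discrete groups is a familiar source of groups with the same finite quotients. We measure the failure by the determinant of a Fox Jacobian, a method of distinguishing generating tuples which goes back to Bachmuth \cite{Bachmuth} and to Lustig and Moriah \cite{LM}. The point is that for the groups $K_k$ a ratio of such determinants is an invariant of the abstract group, and that $\varepsilon$ is a unit of infinite order.

\subsection{Application to Residually Free Groups}

A class of finitely generated residually finite groups is said to have \emph{finite genus} if each profinite group is the profinite completion of only finitely many of its members, up to isomorphism. Virtually polycyclic groups have finite genus by a theorem of Grunewald, Pickel and Segal \cite{GPS}, and so do fundamental groups of finite-volume hyperbolic $3$--manifolds by a theorem of Liu \cite{Liu}. Finitely presented groups in general do not. Pickel \cite{Pickel} found metabelian examples, and Bridson \cite{BridsonGenus} found examples in which the isomorphisms of completions are induced by inclusions. More recently Vankov \cite{Vankov} constructed continuously many groups of type $\mathrm{FP}$ with the same completion. We refer to \cite{BridsonSurvey} for a survey.

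A group is \emph{residually free} if it embeds in a possibly infinite direct product of free groups. Finitely generated residually free groups do not have finite genus. Indeed the construction of Platonov and Tavgen' \cite{PT} gives infinitely many finitely generated subgroups of a product of two free groups, all with the same completion as the product; see \cite{BR} for recent developments. These subgroups are not finitely presented, and there is no way to repair this. Bridson and Wilton \cite{BW} showed that finitely presented subgroups of finitely generated residually free groups are closed in the profinite topology, so a proper one is never dense.

For finitely presented residually free groups there are a number of positive results. The structure of these groups was determined by Bridson, Howie, Miller and Short \cite{BHMS09, BHMS13} in terms of \emph{limit groups}, that is, finitely generated fully residually free groups. Wilton \cite{Wilton} proved that a limit group with free profinite completion is free. Fruchter and Morales \cite{FM} proved that direct products of free and surface groups are determined by their completions among all finitely presented residually free groups, which settles a case of a conjecture of Bridson. The closest negative result that we know of is that of Bessa, Grunewald and Zalesskii \cite[Corollary 3.10]{BGZ}, who gave non-isomorphic groups with the same completion which are virtually direct products of free and surface groups. This work leaves the finiteness problem for the class undecided.

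\begin{question} \label{GenusQuestion}
Do finitely presented residually free groups have finite genus?
\end{question}

Since $\mathscr F_{n-1}$ implies finite presentability when $n \geq 3$, Theorem \ref{Main} settles it.

\begin{cor} \label{MainCor}
The answer to Question \ref{GenusQuestion} is no. For every $m$, it remains no for residually free groups of type $\mathscr F_m$.
\end{cor}

\subsection{Commensurability and Finiteness Properties}

The groups $K_k$ are commensurable, in the sense that they have isomorphic subgroups of finite index, and they are not of type $\mathscr F_n$. Our second result says that neither feature can be avoided. Write $\mathcal G(K)$ for the set of isomorphism classes of finitely presented residually free groups $G$ with $\widehat G \cong \widehat K$.

\begin{thm} \label{Finiteness}
Let $K$ be a finitely presented subgroup of a direct product of $n$ free groups.
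\begin{enumerate}
\item The groups in $\mathcal G(K)$ lie in finitely many commensurability classes.
\item If $K$ is of type $\mathscr F_n$, then $\mathcal G(K)$ is finite.
\end{enumerate}
\end{thm}

In particular, three is the least number of factors for which Theorem \ref{Main} can hold. The finiteness in (1) comes from a theorem of Borel and Serre on Galois cohomology. Using non-isomorphic number fields with isomorphic adele rings, we show that there is no uniform bound.

\begin{thm} \label{Unbounded}
For every $s$ there is a finitely presented subgroup $K$ of a direct product of four free groups such that $\mathcal G(K)$ meets more than $s$ commensurability classes.
\end{thm}

Finally, the size of $\mathcal G(K)$ can change drastically within a commensurability class.

\begin{prop} \label{Rigid}
Let $F_1, \ldots, F_n$ be nonabelian free groups of finite rank, where $n \geq 3$. Let $f$ be a homomorphism from $F_1 \times \cdots \times F_n$ to a free abelian group which is surjective on each factor. Then $\mathcal G(\ker f)$ has just one element.
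\end{prop}

This applies for instance to the Stallings--Bieri groups. We will see that it also applies to a subgroup of index $5$ in each $K_k$.

Our proof of Theorem \ref{Finiteness} uses the freeness of the factors, so we ask the following.

\begin{question}
Does part (1) of Theorem \ref{Finiteness} hold for every finitely presented residually free group $K$?
\end{question}

\section{Isomorphisms Between Subdirect Products}

Subgroups of profinite groups are taken to be closed, and homomorphisms between profinite groups to be continuous. A bar denotes closure in a profinite completion, and $p_i$ denotes the projection of a direct product to its $i$th factor.

We need two facts about limit groups, both clear for free groups. First, every limit group can be built from finitely generated free abelian groups by finitely many amalgamated products and HNN extensions over trivial or infinite cyclic subgroups \cite{Sela}. Second, the Euler characteristic $\operatorname{Eu}(\Gamma)$ of a nonabelian limit group $\Gamma$ is negative \cite{Kochloukova}.

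\begin{lem} \label{Commute}
Let $\Gamma$ be a nonabelian limit group. Then no two nontrivial normal subgroups of $\widehat \Gamma$ commute with each other. The same holds for $\Gamma$. In particular, $\widehat\Gamma$ has trivial center.
\end{lem}

\begin{proof}
Let $V$ be a finite-dimensional representation of $\Gamma$ over a field. For a finitely generated subgroup $\Lambda \leq \Gamma$ put $e(\Lambda) = \dim H^1(\Lambda,V) - \dim H^0(\Lambda,V)$. We claim that
\begin{equation} \label{Euler}
e(\Lambda) \geq -\operatorname{Eu}(\Lambda) \dim V
\end{equation}
for each of the groups $\Lambda$ that occur in building $\Gamma$. Equality holds if $\Lambda$ is trivial or infinite cyclic. If $\Lambda = \Z^k$ with $k \geq 1$, then $H^1(\Lambda, V)$ contains $H^1(\Z, V^{\Z^{k-1}})$ by inflation, so $e(\Lambda) \geq 0$, which is \eqref{Euler}. For an amalgamated product or an HNN extension, the Mayer--Vietoris sequence shows that $e$ is at least the sum of its values on the vertex groups minus its value on the edge group. The claim follows by induction. Taking $\Lambda = \Gamma$, we get that $H^1(\Gamma,V) \neq 0$ whenever $V \neq 0$.

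Let $M, N$ be nontrivial normal subgroups of $\widehat \Gamma$, possibly equal. Choose a finite quotient $G = \Gamma/\Gamma_0$ in which their images contain nontrivial elements $g$ and $h$ respectively, and choose an odd prime $p$ not dividing $|G|$. The coefficient of the identity in $(1-g)(1-h) \in \mathbb F_p[G]$ is $1$ or $2$. Since $\mathbb F_p[G]$ is semisimple, this nonzero element acts nontrivially on some irreducible module $V$. Hence both $M$ and $N$ act nontrivially on $V$.

As $H^1(G,V) = 0$ and $H^1(\Gamma, V) \neq 0$, there is a nonzero, hence surjective, $\Gamma$--equivariant homomorphism $\Gamma_0 \to V$. The quotient $E$ of $\Gamma$ by its kernel is a finite group with $V$ as a minimal normal subgroup. The images $M_E$, $N_E$ of $M$, $N$ in $E$ satisfy $V = [V,M_E] \leq M_E$, and therefore $[M_E,N_E] \geq [V,N_E] = V$. So $M$ and $N$ do not commute.

The statement for $\Gamma$ follows by taking closures, since $\Gamma$ is residually finite.
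\end{proof}

For discrete groups the next lemma is due to Bridson, Howie, Miller and Short \cite[Theorem A]{BHMS08}, see also \cite{BM}. We give a proof that covers the profinite case as well.

\begin{lem} \label{Ambient}
Let $A_1, \ldots, A_n, A_1', \ldots, A_m'$ be either all nonabelian limit groups, or all profinite completions of nonabelian limit groups. Let $K \leq \prod A_i$ and $K' \leq \prod A_j'$ be full subdirect products, and let $\theta \colon K \to K'$ be an isomorphism. Then $m = n$ and, after renumbering the $A'_j$, there are isomorphisms $\alpha_i \colon A_i \to A_i'$ such that $\theta$ is the restriction of $\alpha_1 \times \cdots \times \alpha_n$.
\end{lem}

\begin{proof}
Put $L_i = K \cap A_i$ and $N_i = K \cap \ker p_i$. Let $M$ be a nontrivial normal subgroup of $K$, and choose $i$ with $p_i(M) \neq 1$. Since $K$ is subdirect, $p_i(M)$ and $p_i(C_K(M))$ are commuting normal subgroups of $A_i$. By Lemma \ref{Commute} we get $C_K(M) \leq N_i$. In particular $C_K(L_i) = N_i$. For $i \neq j$ the group $N_i$ is not contained in $N_j$, since the first contains $L_j$ and the second does not.

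Thus $N_1, \ldots, N_n$ are precisely the maximal members of the set of centralizers of nontrivial normal subgroups of $K$. The same is true for $K'$, so $m = n$ and after renumbering $\theta(N_i) = K' \cap \ker p_i$. We take for $\alpha_i$ the isomorphism that $\theta$ induces on $A_i = K/N_i$.
\end{proof}

\section{Profinite Completions of Pre-images}

A subgroup of a direct product is \emph{virtually surjective on pairs}, or \emph{VSP}, if its projection to each factor, and to each product of two factors, has finite index. We collect the results that we need from the structure theory.

\begin{thm}[Bridson--Howie--Miller--Short] \label{BHMS}
\leavevmode
\begin{enumerate}
\item A VSP subgroup $K$ of a product $\Gamma_1 \times \cdots \times \Gamma_n$ of finitely presented groups is finitely presented and closed in the profinite topology. If $K$ is subdirect, then each $\Gamma_i/(K \cap \Gamma_i)$ is virtually nilpotent.
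\item A finitely presented full subdirect product of nonabelian limit groups is VSP.
\item A full subdirect product of $n$ nonabelian limit groups which is of type $\mathscr F_n$ has finite index in the product.
\item If $G$ is finitely presented and residually free, then $G/Z(G)$ is a full subdirect product of finitely many nonabelian limit groups, and $Z(G)$ maps injectively to $H_1(G,\Z)/\mathrm{torsion}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) see \cite[Theorem A]{BHMS13} and \cite[Proposition 3.2]{BHMS08}. Parts (2) and (4) are contained in \cite[Theorems A and B]{BHMS08}, and (3) follows from \cite[Theorem C]{BHMS09}.
\end{proof}

\begin{lem} \label{Closure}
Let $\Gamma_1, \ldots, \Gamma_n$ be finitely presented groups, let $\varphi_i \colon \Gamma_i \to Q_i$ be epimorphisms with product $\varphi$, and let $D \leq \prod Q_i$ be VSP. Then $K = \varphi^{-1}(D)$ is finitely presented, and the natural map $\widehat K \to \prod \widehat{\Gamma_i}$ is injective with image $\widehat \varphi^{\,-1}(\overline D)$.
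\end{lem}

\begin{proof}
The group $K$ and all of its finite-index subgroups are VSP. By Theorem \ref{BHMS}(1) they are finitely presented and closed in $\prod \Gamma_i$. So every finite-index subgroup of $K$ is open in the topology that $K$ inherits from $\prod \Gamma_i$, which means that $\widehat K$ maps isomorphically onto $\overline K$. Now $\overline K$ contains $\overline{\ker \varphi} = \ker \widehat \varphi$ and is mapped by $\widehat \varphi$ onto $\overline D$, so it is the full pre-image of $\overline D$.
\end{proof}

\begin{prop} \label{SameCompletion}
Let $F_1, \ldots, F_n$ be free groups of finite rank, and let $\varphi_i \colon F_i \to Q_i$ and $\varphi_i' \colon F_i \to Q_i'$ be epimorphisms. Let $D \leq \prod Q_i$ and $D' \leq \prod Q'_i$ be VSP. Suppose that there are isomorphisms $\beta_i \colon \widehat{Q_i} \to \widehat{Q_i'}$ whose product maps $\overline D$ onto $\overline{D'}$. Then the pre-images of $D$ and $D'$ in $\prod F_i$ have isomorphic profinite completions.
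\end{prop}

\begin{proof}
The image of a basis of $F_i$ under $\beta_i \widehat{\varphi_i}$ generates $\widehat{Q_i'}$. By Lemma \ref{Gaschutz} it is also the image under $\widehat{\varphi_i'}$ of a generating tuple of $\widehat{F_i}$. Sending the basis to this tuple defines a surjective endomorphism $\alpha_i$ of $\widehat{F_i}$ with $\widehat{\varphi_i'} \alpha_i = \beta_i \widehat{\varphi_i}$. Finitely generated profinite groups are Hopfian, so $\alpha_i$ is an automorphism. The product of the $\alpha_i$ maps the pre-image of $\overline D$ onto that of $\overline{D'}$, and we conclude by Lemma \ref{Closure}.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Let $t, b_1, \ldots, b_d$ be a basis of $F$, so that $d \geq 1$. Put
\[ R = \Z[\zeta], \qquad C = \langle \zeta \rangle \leq R^\times, \qquad Q = R^d \rtimes C, \]
where $C$ acts by scalars. We write elements of $Q$ as pairs $(a,c)$ with $a \in R^d$ and $c \in C$. Let $e_1, \ldots, e_d$ be the standard basis of $R^d$, and define an epimorphism $\rho \colon F \to Q$ by $\rho(t) = (0,\zeta)$ and $\rho(b_j) = (e_j,1)$. We write $\rho(x) = (\delta(x), \chi(x))$.

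Every element of $Q$ outside $R^d$ has order $5$, so $R^d$ is a characteristic subgroup. An automorphism $\beta$ of $Q$ therefore induces an automorphism of $C$, which is the restriction of a unique $\sigma \in \operatorname{Gal}(\Q(\zeta)/\Q)$, and the restriction of $\beta$ to $R^d$ is $\sigma$--semilinear. In particular this restriction is $R$--linear if and only if $\beta$ acts trivially on $Q/R^d$.

\begin{lem} \label{Determinant}
Let $\alpha \in \Aut(F)$ and $\beta \in \Aut(Q)$ satisfy $\rho \alpha = \beta \rho$. Suppose that the restriction $B$ of $\beta$ to $R^d$ is $R$--linear. Then $\det B$ is a root of unity.
\end{lem}

\begin{proof}
Let $W$ be the $\Q(\zeta)$--vector space of maps $\eta \colon F \to \Q(\zeta)$ satisfying $\eta(xy) = \eta(x) + \chi(x)\eta(y)$. Evaluation at the basis of $F$ identifies $W$ with $\Q(\zeta)^{d+1}$. Since $\chi \alpha = \chi$, the rule $\eta \mapsto \eta \alpha$ defines a linear map $\alpha^* \colon W \to W$. We compute its determinant in two ways.

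Write $x_0, \ldots, x_d$ for the basis of $F$. In terms of Fox derivatives we have $\eta(x) = \sum_j \chi(\partial x/\partial x_j) \eta(x_j)$. So the matrix of $\alpha^*$ is the image under $\chi$ of the Jacobian $J = (\partial \alpha(x_i)/\partial x_j)$. By the chain rule $J$ is invertible over $\Z[F]$. The determinant of its image over $\Z[F^{\mathrm{ab}}]$ is then a unit of a Laurent polynomial ring over $\Z$, so it is a monomial up to sign. As $\chi$ factors through $F^{\mathrm{ab}}$, we get $\det \alpha^* \in \pm C$.

On the other hand, the coordinates $\delta_1, \ldots, \delta_d$ of $\delta$ together with $\delta_0 = \chi - 1$ form a basis of $W$. Write $\beta(0,\zeta) = ((\zeta-1)w, \zeta)$ with $w \in \Q(\zeta)^d$. Then $\beta(a,c) = (Ba + (c-1)w, c)$ for all $(a,c) \in Q$, so the equation $\rho\alpha = \beta\rho$ says that
\[ \delta_0 \alpha = \delta_0, \qquad \delta \alpha = B \delta + \delta_0 w. \]
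Hence $\det \alpha^* = \det B$.
\end{proof}

For $u \in R^\times$ let $\tau_u$ be the automorphism of $Q$ that multiplies the first coordinate of $R^d$ by $u$, and fixes the other coordinates and $C$. Consider the subgroup
\[ D = \{ ((a_1,c), \ldots, (a_n,c)) \in Q^n : c \in C, \ a_1 + \cdots + a_n = 0 \}. \]
For $\mathbf u = (u_1, \ldots, u_n) \in (R^\times)^n$, let $K(\mathbf u) \leq F^n$ be the pre-image of $D$ under $\tau_{u_1}\rho \times \cdots \times \tau_{u_n}\rho$.

\begin{lem} \label{Basic}
The group $K(\mathbf u)$ is a full subdirect product of type $\mathscr F_{n-1}$ which meets each factor in $\ker \rho$. Its profinite completion does not depend on $\mathbf u$, up to isomorphism.
\end{lem}

\begin{proof}
The group $D$ projects onto each factor of $Q^n$ and meets it trivially. So $K(\mathbf u)$ is subdirect, and meets each factor in $\ker \rho$, which is nontrivial since $Q$ is not free. As $n \geq 3$, the projection of $D$ to any two factors contains $R^d \times R^d$. Thus $D$ is VSP, and the last assertion is Proposition \ref{SameCompletion} with $D' = D$ and each $\beta_i$ the identity.

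Let $F_0 = \ker \chi$. Then $K(\mathbf u) \cap F_0^n$ has index $5$ in $K(\mathbf u)$, and it is the kernel of the homomorphism
\begin{equation} \label{Kernel}
F_0^n \to R^d, \qquad (x_1, \ldots, x_n) \mapsto \sum_{i=1}^n \tau_{u_i}(\delta(x_i)),
\end{equation}
which is surjective on each factor. If a homomorphism from a product of $n$ finitely generated free groups to an abelian group is surjective on each factor, then its kernel is of type $\mathscr F_{n-1}$, see \cite{Meinert} or \cite{Kuckuck}. Hence $K(\mathbf u)$ is of type $\mathscr F_{n-1}$.
\end{proof}

\begin{prop} \label{Invariant}
If $K(\mathbf u) \cong K(\mathbf v)$, then after permuting the entries of $\mathbf v$ there is $\sigma \in \operatorname{Gal}(\Q(\zeta)/\Q)$ such that $|v_i/v_j| = |\sigma(u_i/u_j)|$ for all $i, j$.
\end{prop}

\begin{proof}
The group $D$ is invariant under permutations of the factors. So by Lemma \ref{Ambient}, after permuting the entries of $\mathbf v$, there are $\alpha_1, \ldots, \alpha_n \in \Aut(F)$ whose product maps $K(\mathbf u)$ onto $K(\mathbf v)$. Intersecting with the factors, we see that each $\alpha_i$ preserves $\ker \rho$. Hence there are $\beta_i \in \Aut(Q)$ with $\rho \alpha_i = \beta_i \rho$.

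Put $\gamma_i = \tau_{v_i} \beta_i \tau_{u_i}^{-1}$. Then $\gamma_i \circ \tau_{u_i} \rho = \tau_{v_i} \rho \circ \alpha_i$, so $\gamma_1 \times \cdots \times \gamma_n$ preserves $D$. Let $a \in R^d$ and $i \neq j$. The element of $(R^d)^n$ with $a$ in place $i$, with $-a$ in place $j$, and with zeros elsewhere lies in $D$. Its image lies in $D$ too, so $\gamma_i(a) = \gamma_j(a)$. Thus all the $\gamma_i$ restrict to the same map $\gamma$ on $R^d$, which is $\sigma$--semilinear for some $\sigma$.

The restriction of $\beta_i \beta_j^{-1}$ to $R^d$ is therefore
\[ \tau_{v_i}^{-1} \circ (\gamma \, \tau_{u_i/u_j} \gamma^{-1}) \circ \tau_{v_j}. \]
This map is $R$--linear and has determinant $\sigma(u_i/u_j) v_j/v_i$. By Lemma \ref{Determinant}, applied to $\alpha_i \alpha_j^{-1}$ and $\beta_i\beta_j^{-1}$, this determinant has absolute value $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
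For $k \geq 0$ put $K_k = K(1, \ldots, 1, \varepsilon^k)$. In view of Lemma \ref{Basic}, we only need to show that $K_k \cong K_l$ implies $k = l$. The Galois conjugates of $\varepsilon$ are $\varepsilon$ and $-\varepsilon^{-1}$. So for $\mathbf u = (1, \ldots, 1, \varepsilon^k)$ and any $\sigma$, the largest of the numbers $|\sigma(u_i/u_j)|$ is $\varepsilon^k$. For any permutation $\mathbf v$ of $(1, \ldots, 1, \varepsilon^l)$, the largest of the numbers $|v_i/v_j|$ is $\varepsilon^l$. Proposition \ref{Invariant} now gives $k = l$.
\end{proof}

\begin{rmk}
The kernel of \eqref{Kernel} is the subgroup of index $5$ to which Proposition \ref{Rigid} applies.
\end{rmk}

\section{Proofs of Theorem \ref{Finiteness} and Proposition \ref{Rigid}}

We first remove the center. Let $G$ be a finitely presented residually free group, and put $A = H_1(G,\Z)/\mathrm{torsion}$. By Theorem \ref{BHMS}(4) we may view $Z(G)$ as a subgroup of $A$. In particular $Z(G)$ is finitely generated, so $G/Z(G)$ is finitely presented. Let $z(G)$ be the rank of $Z(G)$, and let $m(G)$ be the order of the torsion subgroup of $A/Z(G)$.

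\begin{lem} \label{Center}
The group $G$ is isomorphic to a subgroup of index $m(G)$ in $\Z^{z(G)} \times G/Z(G)$. The numbers $z(G)$, $m(G)$ and the profinite completion of $G/Z(G)$ are determined by $\widehat G$.
\end{lem}

\begin{proof}
Let $A_0/Z(G)$ be the torsion subgroup of $A/Z(G)$. Then $A_0 \cong \Z^{z(G)}$ is a direct summand of $A$. A projection onto it gives an injection $G \to A_0 \times G/Z(G)$, whose image projects onto the second factor and meets the first in $Z(G)$. This proves the first statement.

By Theorem \ref{BHMS}(2),(4) and Lemma \ref{Closure} (with each $\varphi_i$ the identity), the group $\widehat{G/Z(G)} = \widehat G/\overline{Z(G)}$ is a subdirect product of completions of nonabelian limit groups. By Lemma \ref{Commute} it has trivial center, so $\overline{Z(G)} = Z(\widehat G)$. Finally, $\widehat A$ is the abelianization of $\widehat G$ modulo torsion. The image of $Z(\widehat G)$ in it is isomorphic to $\widehat \Z^{z(G)}$, and the torsion subgroup of the cokernel has order $m(G)$.
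\end{proof}

Let $K \leq F_1 \times \cdots \times F_n$ be a finitely presented full subdirect product of nonabelian free groups. We put $Q_i(K) = F_i/(K \cap F_i)$, and let $D(K)$ be the image of $K$ in $\prod Q_i(K)$. Then $K$ is the pre-image of $D(K)$, and $D(K)$ meets each factor trivially. By Theorem \ref{BHMS} the groups $Q_i(K)$ are virtually nilpotent and $D(K)$ is VSP. We will use standard facts on finitely generated virtually nilpotent groups, for which see \cite{Segal}.

\begin{prop} \label{Transfer}
Let $K \leq F_1 \times \cdots \times F_n$ be as above, and let $G$ be a finitely presented residually free group with $\widehat G \cong \widehat K$. Then $G$ is isomorphic to a full subdirect product $K' \leq F_1 \times \cdots \times F_n$ such that a product of automorphisms of the groups $\widehat{F_i}$ maps $\overline K$ onto $\overline{K'}$. These automorphisms induce isomorphisms $\widehat{Q_i(K)} \to \widehat{Q_i(K')}$ whose product maps $\overline{D(K)}$ onto $\overline{D(K')}$.
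\end{prop}

\begin{proof}
By Lemma \ref{Center} the center of $G$ is trivial, so $G$ is a full subdirect product of nonabelian limit groups $\Gamma_j$, and it is VSP. By Lemma \ref{Closure}, the groups $\widehat K$ and $\widehat G$ are full subdirect products of the $\widehat{F_i}$ and of the $\widehat{\Gamma_j}$. By Lemma \ref{Ambient}, after renumbering, an isomorphism between them is the restriction of a product of isomorphisms $\widehat{F_i} \to \widehat{\Gamma_i}$. A limit group with the profinite completion of a free group is free \cite[Corollary D]{Wilton}, so $\Gamma_i \cong F_i$. This gives $K'$.

For the last statement it suffices to show that $\overline K \cap \widehat{F_i}$ is the kernel of $\widehat{F_i} \to \widehat{Q_i(K)}$, and likewise for $K'$. By Lemma \ref{Closure}, this amounts to showing that $\overline{D(K)}$ meets the factor $\widehat{Q_i(K)}$ trivially. Now $D(K)$ injects into $\prod_{j \neq i} Q_j(K)$, and an injection of finitely generated virtually nilpotent groups induces an injection of their profinite completions. So $\overline{D(K)}$ injects into $\prod_{j \neq i} \widehat{Q_j(K)}$, as required.
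\end{proof}

\begin{proof}[Proof of Proposition \ref{Rigid}]
Let $A$ be the target of $f$, and put $K = \ker f$. This is a VSP full subdirect product, with $Q_i(K) = A$ and with $D(K)$ the kernel of the sum map $A^n \to A$. Let $K'$ be as in Proposition \ref{Transfer}. Each $Q_i(K')$ is residually finite with completion $\widehat A$, so it is isomorphic to $A$. Put $A' = (\prod_j Q_j(K'))/D(K')$. The natural map $Q_i(K') \to A'$ becomes an isomorphism after completion, because the corresponding map for $K$ is an isomorphism. As these are finitely generated abelian groups, it is itself an isomorphism.

So $K'$ is also the kernel of a homomorphism from $\prod F_i$ to $A$ which is surjective on each factor. Any two epimorphisms from $F_i$ to the free abelian group $A$ differ by an automorphism of $F_i^{\mathrm{ab}}$, and this lifts to an automorphism of $F_i$. Hence $K' \cong K$.
\end{proof}

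The next lemma shows that the obstruction of Lemma \ref{Determinant} disappears on passing to subgroups of finite index. Part (1) is well known.

\begin{lem} \label{Nielsen}
Let $U$ be a nilpotent group generated by $d$ elements.
\begin{enumerate}
\item Any two epimorphisms onto $U$ from a free group of finite rank $r \geq 2d$ differ by an automorphism of the free group.
\item Let $\varphi \colon H \to U$ and $\varphi' \colon H' \to U$ be epimorphisms from nonabelian free groups of finite rank. Then there are finite-index subgroups $S \leq H$ and $S' \leq H'$, and an isomorphism $\alpha \colon S \to S'$ with $\varphi' \alpha = \varphi|_S$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix generators $y_1, \ldots, y_d$ of $U$, and take any generating $r$--tuple. Its image in $U^{\mathrm{ab}}$ is represented by a $d \times r$ integer matrix. Using column operations, we can arrange by Nielsen moves that the last $r-d$ entries lie in $[U,U]$. As $U$ is nilpotent, the first $d$ entries then generate $U$. So further moves change the last $r-d$ entries to $y_1, \ldots, y_d, 1, \ldots, 1$, and after that the first $d$ entries to $1$. Thus all generating $r$--tuples are Nielsen equivalent, which is (1).

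For $m \geq 3$, let $S \leq H$ be the pre-image of a point stabilizer under an epimorphism from $H$ to the symmetric group of degree $m$. This is a maximal subgroup of index $m$. It does not contain $\ker \varphi$, since the symmetric group is not a quotient of $U$. So $\varphi(S) = U$. Similarly, for every $m' \geq 3$ there is $S' \leq H'$ of index $m'$ with $\varphi'(S') = U$. Let $h, h'$ be the ranks of $H, H'$, and take $m = N(h'-1)$ and $m' = N(h-1)$ for a large integer $N$. Then $S$ and $S'$ both have rank $1 + N(h-1)(h'-1) \geq 2d$, and (2) follows from (1).
\end{proof}

By the Lie algebra of a finitely generated virtually nilpotent group we mean the rational Malcev Lie algebra of any torsion-free nilpotent subgroup of finite index. For $K$ as in Proposition \ref{Transfer}, let $\mathfrak q_i$ be the Lie algebra of $Q_i(K)$, and let $\mathfrak d \subseteq \bigoplus \mathfrak q_i$ be that of $D(K)$. We denote by $\mathcal L(K)$ the Lie algebra $\bigoplus \mathfrak q_i$ together with its list of subalgebras $\mathfrak q_1, \ldots, \mathfrak q_n, \mathfrak d$.

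\begin{lem} \label{Commensurable}
Let $K, K' \leq F_1 \times \cdots \times F_n$ be finitely presented full subdirect products of nonabelian free groups. If $\mathcal L(K) \cong \mathcal L(K')$, then $K$ and $K'$ are commensurable.
\end{lem}

\begin{proof}
Identify $\mathcal L(K)$ with $\mathcal L(K')$. Choose torsion-free nilpotent subgroups of finite index in $Q_i(K)$ and in $Q_i(K')$. Both are finitely generated subgroups of $\exp \mathfrak q_i$ with Malcev completion $\exp \mathfrak q_i$, so their intersection $U_i$ has finite index in each. We regard $U = \prod U_i$ as a finite-index subgroup of both $\prod Q_i(K)$ and $\prod Q_i(K')$. The groups $D(K) \cap U$ and $D(K') \cap U$ have the same Malcev completion $\exp \mathfrak d$, so their intersection $E$ has finite index in $D(K)$ and in $D(K')$.

Apply Lemma \ref{Nielsen}(2) to the two pre-images of $U_i$ in $F_i$. We get finite-index subgroups $S_i, S_i' \leq F_i$ and isomorphisms $S_i \to S_i'$ compatible with the maps to $U_i$. Their product identifies the pre-image of $E$ in $\prod S_i$ with the pre-image of $E$ in $\prod S_i'$. These are subgroups of finite index in $K$ and in $K'$.
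\end{proof}

\begin{proof}[Proof of Theorem \ref{Finiteness}]
Replacing each factor by the projection of $K$ to it, we may assume that $K$ is subdirect. The kernel of the projection of $K$ to the product of the nonabelian factors is $Z(K)$. Discarding, one at a time, factors which the image meets trivially, we exhibit $K/Z(K)$ as a full subdirect product of at most $n$ nonabelian free groups. If $K$ is of type $\mathscr F_n$, then by Lemma \ref{Center} so is $\Z^{z(K)} \times K/Z(K)$, and hence so is its retract $K/Z(K)$.

By the same lemma, every member of $\mathcal G(K)$ is a subgroup of index $m(K)$ in $\Z^{z(K)} \times G$ for some $G$ in $\mathcal G(K/Z(K))$. A finitely generated group has only finitely many subgroups of a given index, so it suffices to prove both statements for $K/Z(K)$. We may thus assume that $K$ is a full subdirect product in a product $P = F_1 \times \cdots \times F_n$ of nonabelian free groups. Every member of $\mathcal G(K)$ is then represented by a group $K' \leq P$ as in Proposition \ref{Transfer}.

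We prove (1). Let $Q$ be a finitely generated virtually nilpotent group with Lie algebra $\mathfrak q$, and let $p$ be a prime. The Sylow pro-$p$ subgroup of any open nilpotent subgroup of $\widehat Q$ is $p$--adic analytic with Lie algebra $\mathfrak q \otimes \Q_p$, and this identification is compatible with passing to subgroups of $Q$. So Proposition \ref{Transfer} gives
\[ \mathcal L(K') \otimes \Q_p \cong \mathcal L(K) \otimes \Q_p \quad \text{for every prime } p. \]
Let $\mathbf A$ be the automorphism group of $\mathcal L(K)$, a linear algebraic group over $\Q$. Then $\mathcal L(K')$ is a $\Q$--form of $\mathcal L(K)$, and its isomorphism class corresponds to an element of the kernel of
\[ H^1(\Q, \mathbf A) \to \prod_{p < \infty} H^1(\Q_p, \mathbf A). \]
For every linear algebraic group this kernel is finite, by a theorem of Borel and Serre \cite[Th\'eor\`eme 7.1]{BS}. So there are finitely many possibilities for $\mathcal L(K')$, and (1) follows from Lemma \ref{Commensurable}.

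For (2), Theorem \ref{BHMS}(3) shows that $K$ has finite index, say $N$, in $P$. Then $\overline K$, and hence $\overline{K'}$, has index $N$ in $\widehat P$. By Theorem \ref{BHMS}(1),(2) we have $K' = P \cap \overline{K'}$, so $K'$ is one of the finitely many subgroups of index $N$ in $P$.
\end{proof}

\section{Proof of Theorem \ref{Unbounded}}

Komatsu \cite{Komatsu} constructed non-isomorphic number fields with isomorphic adele rings. Let $\mathcal O$ and $\mathcal O'$ be the rings of integers of two such fields, so that $\widehat{\mathcal O} \cong \widehat{\mathcal O'}$. For $0 \leq j \leq s$ put $\mathcal O_j = \mathcal O^{\,j} \times (\mathcal O')^{s-j}$. The profinite rings $\widehat{\mathcal O_j}$ are all isomorphic, while the algebras $E_j = \mathcal O_j \otimes \Q$ are pairwise non-isomorphic.

Let $H_j$ be the group of upper unitriangular $3 \times 3$ matrices over $\mathcal O_j$. It is finitely generated, torsion-free and nilpotent of class two. Its profinite completion is the corresponding group over $\widehat{\mathcal O_j}$, so it does not depend on $j$.

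\begin{lem} \label{Heisenberg}
The Lie algebras $\mathfrak h_j$ of the groups $H_j$ are pairwise non-isomorphic.
\end{lem}

\begin{proof}
We have $\mathfrak h_j/[\mathfrak h_j,\mathfrak h_j] = E_j^2$ and $[\mathfrak h_j,\mathfrak h_j] = E_j$, and the bracket induces the determinant pairing $\omega \colon E_j^2 \times E_j^2 \to E_j$. Consider those $\Q$--linear endomorphisms $B$ of $[\mathfrak h_j,\mathfrak h_j]$ for which there is a $\Q$--linear map $A$ with $B\omega(x,y) = \omega(Ax,y)$ for all $x, y$. Multiplication by an element of $E_j$ has this property. Conversely, for such a $B$ and $\lambda \in E_j$ we have $B(\lambda) = \omega(Ae_1, \lambda e_2) = \lambda\, \omega(Ae_1,e_2)$. So these endomorphisms form a ring isomorphic to $E_j$, which is therefore determined by $\mathfrak h_j$.
\end{proof}

We turn $H_j$ into a subdirect product using polynomial sequences, as in \cite[\S 4]{BHMS08}. Let $D_j \leq H_j^4$ be generated by the elements $(x,x,x,x)$ and $(1,x,x^2,x^3)$ for $x \in H_j$.

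\begin{lem} \label{Polynomial}
The group $D_j$ is subdirect and VSP, and it meets each factor trivially.
\end{lem}

\begin{proof}
Number the factors by $0,1,2,3$. For $a < b$, the projection of $D_j$ to the factors $a$ and $b$ contains the diagonal and all the elements $(1,x^{b-a})$. The $(b-a)$th powers generate a subgroup of finite index in $H_j$, so $D_j$ is subdirect and VSP.

Since $\mathfrak h_j$ has class two, the sequences $(X + iY + i^2 Z)_{0 \leq i \leq 3}$ with $X, Y \in \mathfrak h_j$ and $Z \in [\mathfrak h_j, \mathfrak h_j]$ form a Lie subalgebra of $\mathfrak h_j^4$. It contains the logarithms of the generators of $D_j$, and hence those of all elements of $D_j$. A polynomial of degree at most two with three zeros vanishes identically, so $D_j$ meets each factor trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Unbounded}]
Choose a nonabelian free group $F$ of finite rank and epimorphisms $F \to H_j$ for $0 \leq j \leq s$. Let $G_j \leq F^4$ be the pre-image of $D_j$. By Lemmas \ref{Closure} and \ref{Polynomial}, it is a finitely presented full subdirect product with $Q_i(G_j) = H_j$ for every $i$.

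The group $\overline{D_j}$ is topologically generated by the elements $(x,x,x,x)$ and $(1,x,x^2,x^3)$ for $x \in \widehat{H_j}$. So an isomorphism $\widehat{H_0} \to \widehat{H_j}$, applied in all four coordinates, maps $\overline{D_0}$ onto $\overline{D_j}$. By Proposition \ref{SameCompletion}, all the groups $G_j$ belong to $\mathcal G(G_0)$.

It remains to see that they are pairwise non-commensurable. A subgroup $S$ of finite index in $G_j$ is a full subdirect product of the nonabelian free groups $p_i(S)$. Let $L_i$ be the intersection of $S$ with the $i$th factor. It has finite index in the kernel of $F \to H_j$, so $p_i(S)/L_i$ maps with finite kernel onto a finite-index subgroup of $H_j$. Hence its Lie algebra is $\mathfrak h_j$. By Lemma \ref{Ambient}, the groups $p_i(S)/L_i$ are determined up to reordering by the abstract group $S$. So $S$ determines $\mathfrak h_j$, and by Lemma \ref{Heisenberg} it determines $j$.
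\end{proof}

\end{document}
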